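\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
  \setlist{topsep=2pt,itemsep=3pt}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\cO{\mathcal O}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\QQ{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\ord{\operatorname{ord}}
\newcommand\dv{\operatorname{div}}
\newcommand\Proj{\operatorname{Proj}}

\title[Geometric integrality of threefolds with nef anti-canonical divisors]{Geometric integrality of threefolds with nef anti-canonical divisors over imperfect fields}
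\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(X,\Delta)$ be a projective log canonical threefold over a field $k$ of characteristic $p>0$, such that $H^0(X,\cO_X)=k$ and $-(K_X+\Delta)$ is nef. We prove that $X$ is geometrically integral if $p\ge11$. The bound is optimal: in characteristic $7$ there is a regular $K$-trivial threefold that is geometrically non-reduced. In any dimension $n$ and for $p>\binom{n+2}{2}$, we show that a geometrically non-reduced variety over an $F$-finite field dominates a geometrically non-reduced variety with big canonical divisor.
\end{abstract}
\maketitle

\section{Introduction}
Over an imperfect field $k$ of characteristic $p$, a regular projective variety $X$ with $H^0(X,\cO_X)=k$ may become non-reduced over $\overline k$. A fibration with such a generic fiber has non-reduced general fibers. The standard example in dimension $n$ is the hypersurface
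\begin{equation}\label{eq:fermat}
x_0^p+s_1x_1^p+\dots+s_{n+1}x_{n+1}^p=0
\end{equation}
over $\mathbb F_p(s_1,\dots,s_{n+1})$, whose anti-canonical divisor is nef for $p\le n+2$. One expects in general that nefness of $-K_X$ confines this behavior to small characteristics. The closest earlier results are the following.
\begin{itemize}
\item $n=1$: a regular curve with $-K_X$ nef is smooth for $p\ge5$ (\cite{Tat52}, \cite{PW22}).
\item $n=2$: after work on del Pezzo surfaces (\cite{PW22}, \cite{BT22}), Wang and Zhang \cite{WZ26} proved that log canonical surfaces with $-(K_X+\Delta)$ nef are geometrically integral for $p\ge7$. They also gave a regular counterexample for $p=5$.
\item $n$ arbitrary: if $X$ is the generic fiber of a Mori fiber space and $p>2n+1$, then Ji and Waldron \cite{JW21} show that its geometric non-reducedness comes from the base of a rational fibration of positive relative dimension.
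\end{itemize}

\begin{question}\label{question}
Fix $n$. For which $p$ is every $n$-dimensional projective log canonical pair $(X,\Delta)$ in characteristic $p$, with $H^0(X,\cO_X)=k$ and $-(K_X+\Delta)$ nef, geometrically integral?
\end{question}

\subsection{The main results}
We answer Question~\ref{question} for $n=3$.

\begin{theorem}[regular case]\label{thm:regular}
Let $X$ be a regular projective threefold over a field $k$ of characteristic $p\ge11$, with $H^0(X,\cO_X)=k$ and $-K_X$ nef. Then $X$ is geometrically integral.
\end{theorem}

\begin{theorem}[general case]\label{thm:main}
Let $k$ be a field of characteristic $p\ge11$. Let $X$ be a normal projective variety of dimension at most three with $H^0(X,\cO_X)=k$, and let $\Delta$ be an effective $\QQ$-divisor such that $(X,\Delta)$ is log canonical and $-(K_X+\Delta)$ is nef. Then $X$ is geometrically integral.
\end{theorem}

Both statements fail for every smaller prime. For $p\le5$ this is shown by \eqref{eq:fermat}, and the remaining prime is covered by the next result.

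\begin{theorem}\label{thm:example}
Over $k=\mathbb F_7(s_1,s_2)$ there is a regular projective threefold $X$ with $H^0(X,\cO_X)=k$ and $K_X\equiv0$ that is geometrically non-reduced.
\end{theorem}

The first half of the proof works in all dimensions.

\begin{theorem}\label{thm:all}
Let $X$ be a normal projective variety of dimension $n$ over an $F$-finite field $k$ of characteristic $p>\binom{n+2}{2}$, with $H^0(X,\cO_X)=k$. If $X$ is geometrically non-reduced, then there is a dominant rational map $X\dashrightarrow T$ with the following properties.
\begin{enumerate}[\rm(1)]
\item $T$ is geometrically non-reduced, $\dim T\ge1$, and every normal projective model of $T$ has big canonical divisor.
\item If $(X,\Delta)$ is log canonical and $-(K_X+\Delta)$ is nef for some $\Delta\ge0$, then $\dim T\le n-2$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[\rm(1)]
\item For $n=2$, Theorem~\ref{thm:all} gives a new proof of the bound $p\ge7$ of \cite{WZ26}.
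\item Part (1) of Theorem~\ref{thm:all} assumes nothing about the singularities or the canonical divisor of $X$. Its bound is optimal for $n\le3$, and the leading term $n^2/2$ cannot be lowered (Example~\ref{ex:sharp}).
\item We do not settle Question~\ref{question} for $n\ge4$. The second half of the proof needs the fibers of $X\dashrightarrow T$ to be surfaces, and it uses the minimal model program on $X$.
\end{enumerate}
\end{remark}

\subsection{Applications}
Geometric integrality spreads out from the generic fiber. Hence Theorem~\ref{thm:main} has the following consequence, which covers Mori fiber spaces and Iitaka fibrations of good minimal models.

\begin{corollary}
Let $f\colon\mathcal X\to\mathcal T$ be a projective morphism of normal varieties over an algebraically closed field of characteristic $p\ge11$, with $f_*\cO_{\mathcal X}=\cO_{\mathcal T}$ and $\dim\mathcal X-\dim\mathcal T\le3$. If $(\mathcal X,\Delta)$ is log canonical and $-(K_{\mathcal X}+\Delta)$ is $f$-nef, then a general fiber of $f$ is integral.
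\end{corollary}

\subsection{Strategy of the proof of Theorem~\ref{thm:main}}
Suppose that $X$ is geometrically non-reduced. Then the $p$-power roots of the constants satisfy unexpected linear relations over $K(X)$. The coefficients of these relations generate the function field of a variety $T$, say of dimension $d$. On a normalized Frobenius base change $W$ of $T$ we have $K_T\sim K_W+(p-1)C$ with $C\ge0$, as in \cite{PW22} and \cite{JW21}. The relations can be differentiated, and each derivative costs a pole along $C$. In \S\ref{sec:quotient} this gives a Wronskian, which is a nonzero section of
\[
K_W+\bigl(2+3+\dots+(d+1)\bigr)C.
\]
So $K_T$ is big for $p>\binom{d+2}2$.

This does not at once contradict the nefness of $-(K_X+\Delta)$, since the geometric fibers of $X\dashrightarrow T$ may be very singular. When they have dimension at most one, we reach a contradiction in \S\ref{sec:curves} by studying a negative multisection, in the manner of \cite[\S3]{WZ26}.

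In the remaining case $X$ is a threefold and $T$ is a curve. Differentials of constants give a nonzero form $\eta=ds_1\wedge\dots\wedge ds_q$ on $X$. We compare its logarithmic order $b(E)$ along a divisor $E$ with the log discrepancy $A(E)$. A base curve of $X\dashrightarrow T$ produces divisors with $b(E)>4A(E)$, and an inequality on surfaces (\S\ref{sec:forms}) shows that the generic fiber cannot carry them. So the map to $T$ is a morphism, and it remains one on every $\QQ$-factorial birational contraction of $X$. In \S\ref{sec:threefolds}, bend-and-break and the minimal model program produce a contraction on which it is not.

\section{Preliminaries}
\subsection{Conventions}
\begin{itemize}
\item Ground fields are $F$-finite of characteristic $p$, except in the reduction at the start of \S\ref{subsec:proof}. A \emph{model} of a function field is a normal variety with that function field. An open subset is \emph{big} if its complement has codimension at least two. We usually omit pullbacks from the notation.
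\item $\Omega_X$ denotes the sheaf of \emph{absolute} differentials, and $\Omega_X^q=\bigwedge^q\Omega_X$. If $X$ is regular, then $\Omega_X$ is locally free with determinant $\omega_X$. Regular parameters extend to a $p$-basis, so the usual residue sequences hold along simple normal crossing (snc) divisors.
\item If $X$ is normal and projective with $H^0(X,\cO_X)=k$, then $k$ is algebraically closed in $L=K(X)$ and $X$ is geometrically irreducible. It is geometrically reduced if and only if $[Lk^{1/p}:L]=[k^{1/p}:k]$, or equivalently if $\Omega_k\otimes_kL\to\Omega_L$ is injective.
\item For singularities of pairs we follow \cite{Kol13}. The log discrepancy of a divisor $E$ is written $A(E)$.
\item An \emph{anti-nef subpair} $(V,\Delta_V)$ consists of a regular projective variety and a $\QQ$-divisor with snc support and coefficients at most $1$, possibly negative, such that $-(K_V+\Delta_V)$ is nef. Its log discrepancies are nonnegative. On any projective model $Z$ of $K(V)$ we have
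\begin{equation}\label{eq:subpair}
K_Z+\sum_{E\subset Z}\bigl(1-A(E)\bigr)E+N_Z=0,
\end{equation}
where $N_Z$ is the birational pushforward of a nef divisor. On a surface such a pushforward is nef.
\end{itemize}

\subsection{Frobenius base change}\label{subsec:tower}
Let $Y\to X$ be a finite purely inseparable morphism of height at most one between normal varieties. Where both are regular, $\cO_Y$ has local $p$-bases over $\cO_X$ \cite{KN82}. On this big open set there is an exact sequence of vector bundles
\begin{equation}\label{eq:four}
0\to F^*\Omega_{Y/X}\to\Omega_X\otimes\cO_Y\to\Omega_Y\to\Omega_{Y/X}\to0,
\end{equation}
where $F$ is the Frobenius and the first map sends $dc$ to $d(c^p)$; see \cite{Eke87}. Therefore
\begin{equation}\label{eq:height-one}
K_X\sim K_Y+(p-1)\det\Omega_{Y/X}.
\end{equation}

Let $X$ be a normal variety over $k$ with function field $L$. Put $k_j=k^{1/p^j}$ and let $X_j$ be the normalization of $X$ in $Lk_j$. For $m\gg0$, $X_m$ is geometrically normal over $k_m$ \cite[\S2.1]{JW21}. Choose a $p$-basis $c_{j1},\dots,c_{jq_j}\in k_{j+1}$ of $Lk_{j+1}$ over $Lk_j$, with dual derivations $\partial_{ji}$. Let $C_j\ge0$ be the zero divisor of the section $dc_{j1}\wedge\dots\wedge dc_{jq_j}$ of $\det\Omega_{X_{j+1}/X_j}$. By Cramer's rule, $\partial_{ji}$ has poles bounded by $C_j$. By \eqref{eq:height-one},
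\begin{equation}\label{eq:tower}
K_X\sim K_{X_m}+(p-1)C,\qquad C=C_0+\dots+C_{m-1}.
\end{equation}
This is the base change formula of \cite{PW22} and \cite{JW21}.

\subsection{Surfaces}\label{subsec:surfaces}
Let $\cN$ be a set of curves with negative definite intersection matrix on a $\QQ$-factorial surface. For a divisor $D$, let $D^*$ be the unique $\QQ$-divisor orthogonal to $\cN$ such that $D^*-D$ is supported on $\cN$. A divisor supported on $\cN$ and of nonpositive degree on $\cN$ is effective. In particular $E^*\ge E$ for a curve $E\notin\cN$.

We use the cone and contraction theorems of \cite{Tan18}. Thus if $(S,I)$ is a $\QQ$-factorial dlt surface, then a curve $E$ with $(K_S+I)\cdot E<0$ and $E^2<0$ can be contracted, and the result is again $\QQ$-factorial and dlt.

Let $(S,I)$ be dlt with $I$ reduced, and let $E$ be a proper component of $I$. By \cite[\S3.3]{Kol13}, $E$ is regular and
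\begin{equation}\label{eq:diff}
(K_S+I)\cdot E=\deg K_E+\sum_{x\in\Sigma}\Bigl(1-\frac1{m_x}\Bigr)\deg x .
\end{equation}
Here $\Sigma$ consists of the points where $E$ meets another component of $I$, and of the singular points of $S$ on $E$. At a point of the first kind, $(S,I)$ is snc and $m_x=\infty$. At a point of the second kind, $(S,E)$ is plt and $m_x\ge2$ is the Cartier index of $E$. Its minimal resolution is an snc chain of projective lines over $k(x)$, with $E$ attached at one end and all intersection points rational over $k(x)$.

\begin{lemma}\label{lem:isotropic}
Let $P$ be a nef $\mathbb R$-divisor on a regular projective surface $Y$, with $P^2=0$ and $K_Y\cdot P<0$. Then $P$ is numerically proportional to a fiber of a morphism onto a curve.
\end{lemma}
\begin{proof}
Decompose $P\in\overline{\mathrm{NE}}(Y)$ by the cone theorem. Some $K_Y$-negative extremal ray occurs, and it is $P$-trivial because $P^2=0$. If its contraction is birational, we descend $P$ and use induction on the Picard number. Otherwise the target is a curve, since $P\not\equiv0$.
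\end{proof}

\subsection{Threefolds}
Log resolutions of threefolds exist over any field, and they can be taken projective over $F$-finite fields (\cite{CP08}, \cite{CP19}, \cite{CJS20}). We also need the following two results.

\begin{theorem}[\cite{DW22}]\label{thm:mmp}
Let $(X,\Delta)$ be a projective threefold pair over an $F$-finite field of characteristic $p>5$. If it is log canonical, then it has a crepant $\QQ$-factorial dlt modification. If it is $\QQ$-factorial and klt, and $K_X+\Delta$ is big, then it has a $\QQ$-factorial log minimal model.
\end{theorem}

\begin{theorem}[{Miyaoka--Mori, \cite[Theorem~II.5.8]{Kol96}}]\label{thm:bb}
Let $W$ be a normal projective variety over an algebraically closed field, $P$ a nef $\mathbb R$-divisor, and $\gamma$ a projective curve in the smooth locus with $K_W\cdot\gamma<0$. Then $W$ contains a rational curve $R$ with
\[
P\cdot R\le2\dim W\,\frac{P\cdot\gamma}{-K_W\cdot\gamma}.
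\]
\end{theorem}

\section{The non-reduced quotient}\label{sec:quotient}
In this section and the next, $X$ is a geometrically non-reduced normal projective variety of dimension $n$, with $H^0(X,\cO_X)=k$ and function field $L$.

Fix $m\ge1$ such that $Lk_m/k_m$ is separable. The monomials $e_\alpha$ in the $c_{ji}$, for $j<m$ and with exponents less than $p$, form a basis of $Lk_m$ over $L$. For $c\in k_m$ write
\begin{equation}\label{eq:coeff}
c=\sum_\alpha u_\alpha(c)\,e_\alpha,\qquad u_\alpha(c)\in L.
\end{equation}
Let $\Lambda\subset L$ be the subfield generated over $k$ by all the $u_\alpha(c)$. Put
\[
d=\operatorname{trdeg}_k\Lambda,\qquad\beta=\binom{d+2}2 .
\]
Minimal subfields carrying the inseparability of an extension were studied by Deveney and Mordeson \cite{DM79}. The rational map of \cite[Theorem~1.1]{JW21} is a related construction.

\begin{lemma}\label{lem:field}
\begin{enumerate}[\rm(1)]
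\item For $j<m$ the $c_{ji}$ form a $p$-basis of $\Lambda k_{j+1}$ over $\Lambda k_j$, and $\Lambda k_m/k_m$ is separable.
\item The extension $\Lambda/k$ is inseparable, and $d\ge1$.
\item A derivation $\xi\colon\Lambda\to\Lambda$ that extends to a $k_m$-derivation of $\Lambda k_m$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:coeff}, the monomials that form a basis of $Lk_j$ over $L$ also form a basis of $\Lambda k_j$ over $\Lambda$. Subextensions of separable extensions are separable. This proves (1). In particular $[\Lambda k_1:\Lambda]=[Lk_1:L]<[k_1:k]$, and (2) follows because $k$ is algebraically closed in $L$. For (3), applying $\xi$ to \eqref{eq:coeff} gives $\sum\xi(u_\alpha(c))e_\alpha=0$. So $\xi$ kills the generators of $\Lambda$.
\end{proof}

Let $T$ be any projective model of $\Lambda$. Put $W=T_m$, and let $C=\sum C_j$ be the divisor of \eqref{eq:tower} for $T$, formed with the same elements $c_{ji}$.

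\begin{proposition}\label{prop:wronskian}
\begin{enumerate}[\rm(1)]
\item The functions $u_\alpha(c)$ have poles only along $C$. In particular $C$ is big.
\item On a big open set, $\Omega_W$ has a filtration with line bundle quotients $\cL_i$ such that $\cL_i(n_iC)$ has a nonzero section, for some integers $n_i\ge0$ with $\sum n_i=\beta-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) At a codimension one point outside $C$, the $dc_{ji}$ form a basis of $\Omega_{T_{j+1}/T_j}$, so the $c_{ji}$ form a $p$-basis of the extension of local rings. Hence the $e_\alpha$ form a basis of $\cO_W$ over $\cO_T$ there, and $u_\alpha(c)$ is regular. As these functions generate $\Lambda$, the divisor $C$ is big.

(2) We pull all sheaves back to $W$ and discard closed subsets of codimension two as needed. For $D\ge0$, call a vector bundle \emph{$D$-positive} if it has a filtration by subbundles whose quotients are line bundles $\cL$ with $H^0(\cL(D))\ne0$. This property is preserved by extensions, and it passes to the target of a generically surjective map.

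Let $\mathcal M_j\subset\Omega_{T_j}$ be the kernel of the map to $\Omega_{W/k_m}/\text{torsion}$. We claim that $\mathcal M_j$ is $(C_j+\dots+C_{m-1})$-positive. The bundle $\mathcal M_m$ is generically generated by the sections $dc$ with $c\in k_m$. For $j<m$ put $\mathcal Q_j=\Omega_{T_{j+1}/T_j}$, which is generically generated by the $dc_{ji}$. By \eqref{eq:four} there is an exact sequence
\[
0\to F^*\mathcal Q_j\to\mathcal M_j\to\mathcal M_{j+1}\to\mathcal Q_j .
\]
The formula $\omega\mapsto\omega-\sum_i\langle\omega,\partial_{ji}\rangle\,dc_{ji}$ defines a generically surjective map from $\mathcal M_{j+1}(-C_j)$ to the kernel of the last arrow. The claim follows by descending induction.

Thus $\mathcal E_1:=\mathcal M_0$ is a $C$-positive subbundle of corank $d$ in $\mathcal V:=\Omega_T\otimes\cO_W$. Suppose that we have an $iC$-positive subbundle $\mathcal E_i$ with $\mathcal E_1\subset\mathcal E_i\subsetneq\mathcal V$. Its generic fiber is not defined over $\Lambda$. Indeed, otherwise it would be annihilated by a nonzero linear form on $\Omega_\Lambda$. This form is a derivation of $\Lambda$ that factors through $\Omega_{\Lambda k_m/k_m}$, contrary to Lemma~\ref{lem:field}\,(3).

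So for some $j<m$ the generic fiber is defined over $\Lambda k_{j+1}$ but not over $\Lambda k_j$. Looking at its reduced echelon basis, we see that it is not stable under $1\otimes\partial$ for one of the derivations $\partial=\partial_{jh}$. On $T_{j+1}$ this operator induces a nonzero linear map, whose pullback to $W$ is a nonzero map
\[
\mathcal E_i\longrightarrow(\mathcal V/\mathcal E_i)(C_j).
\]
Take the first step in the filtration of $\mathcal E_i$ on which this map is nonzero. It yields an $(i+1)C$-positive line subbundle $\mathcal E_{i+1}/\mathcal E_i$ of $\mathcal V/\mathcal E_i$.

After $d$ steps we have filtered $\mathcal V/\mathcal M_0$ by line bundles that are $2C$-, $3C$-, \dots, $(d+1)C$-positive. The map $\mathcal V/\mathcal M_0\to\Omega_W/\mathcal M_m$ is generically an isomorphism, $\mathcal M_m$ is $0$-positive, and $2+\dots+(d+1)=\beta-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}\,\textup{(1)}]
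By Proposition~\ref{prop:wronskian}, $K_W+(\beta-1)C$ has a nonzero section and $C$ is big. Since $p>\beta$, the divisor $K_T\sim K_W+(p-1)C$ is big. The other assertions are in Lemma~\ref{lem:field}.
\end{proof}

The filtration also controls varieties that dominate $T$ inseparably. Let $T^\circ\subset T$ be a big open set over which all $T_j$ are regular and the filtration exists. Let $W^{(l)}\to W^{(0)}$ be the $l$-fold Frobenius of the preimage $W^{(0)}\subset W$ of $T^\circ$.

\begin{proposition}\label{prop:pullback}
Let $Z\to T^\circ$ be a dominant morphism from a normal variety. For $l\gg0$ put $W'=W^{(l)}$, and let $Z'$ be the normalization of $Z$ in $K(Z)K(W')$. Then $Z'\to W'$ has geometrically normal generic fiber, and
\[
K_Z\sim_\QQ K_{Z'/W'}+(p-1)\Xi+\Xi'+\nu C,\qquad\nu=1-\beta,
\]
where $\Xi$ is an effective $\mathbb Z$-divisor on $Z'$ and $\Xi'$ is an effective divisor on $W'$. If $Z$ is a model of $L$, such a formula holds with $\nu=p-\beta$.
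\end{proposition}
\begin{proof}
The first assertion is \S\ref{subsec:tower} for the generic fiber. By \eqref{eq:tower}, $K_Z\sim K_{Z_m}+(p-1)C_Z$ with $C_Z\ge0$. If $K(Z)=L$, then the maps $\Omega_{T_{j+1}/T_j}\to\Omega_{Z_{j+1}/Z_j}$ are generically bijective by Lemma~\ref{lem:field}\,(1), so that $C_Z\ge C$.

Let $Z^{(i)}$ be the normalization of $Z$ in $K(Z)K(W^{(i)})$, so $Z^{(0)}=Z_m$. The copy of $C$ on $W^{(i)}\cong W^{(0)}$ is $p^{-i}C$. The map $\Omega_{W^{(i)}}\to\Omega_{Z^{(i)}/Z^{(i-1)}}$ is generically surjective. Hence Proposition~\ref{prop:wronskian}\,(2) shows that the $\mathbb Z$-divisors
\[
\det\Omega_{Z^{(i)}/Z^{(i-1)}}+(\beta-1)p^{-i}C\qquad\text{and}\qquad K_{W'}+(\beta-1)p^{-l}C
\]
are linearly equivalent to effective ones. Now apply \eqref{eq:height-one} to each $Z^{(i)}\to Z^{(i-1)}$, and use $\sum_{i=1}^l(p-1)p^{-i}+p^{-l}=1$.
\end{proof}

If $\dim Z=d$, then $Z'\to W'$ is generically \'etale and $K_{Z'/W'}\ge0$. In this case $K_Z-\nu C$ is $\QQ$-linearly equivalent to an effective divisor.

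\section{Quotients of relative dimension at most one}\label{sec:curves}
The following proposition implies Theorem~\ref{thm:all}\,(2).

\begin{proposition}\label{prop:curves}
Assume that $(X,\Delta)$ is log canonical and $-(K_X+\Delta)$ is nef. If $d=n$, then $p\le\beta$. If $d=n-1$, then $p\le\beta+1$.
\end{proposition}
\begin{proof}
By flattening the graph, we choose $T$ so that no prime divisor of $X$ maps into a subset of codimension two. Then every big open set $T^\circ$ receives a morphism from a big open set $X^\circ\subset X$. The pullback of $C$ to $X^\circ$ is nonzero by Proposition~\ref{prop:wronskian}\,(1). If $d=n$, then $K_X-(p-\beta)C$ is $\QQ$-effective by Proposition~\ref{prop:pullback}, and so $p\le\beta$.

Assume now that $d=n-1$ and $p\ge\beta+2$. We shrink $T^\circ$ and $X^\circ$ freely, keeping them big.

\medskip
\emph{Step 1: A regular model.}
Let $U$ be the normalization of $T^\circ$ in the algebraic closure of $\Lambda$ in $L$. By resolving over the codimension one points of $U$ \cite{Lip78}, we obtain a regular model $V$ of $L$, proper and flat over $U$, with a morphism to $X$. Call a prime divisor \emph{exceptional} if it does not appear on $X$. Over the codimension one points of $U$, contract vertical exceptional $(-1)$-curves as long as possible \cite[Theorem~27.1]{Lip69}, and call the result $V$ again. It contains $X^\circ$ as an open set disjoint from the exceptional divisors.

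Put $\Delta_V=\sum(1-A(E))E$ and $N=-(K_V+\Delta_V)$. After shrinking, we have:
\begin{enumerate}[(a)]
\item If a fiber of $V\to U$ meets $X^\circ$, then $K_V$ has nonnegative degree on each of its components that lies in a vertical exceptional divisor.
\item $N$ is the pushforward of a nef divisor under a proper birational morphism, which is an isomorphism outside a closed subset of $V$ that is finite and vertical over $U$.
\end{enumerate}
For (a), note that the relevant vertical divisors have negative self-intersection over their generic image and are not $(-1)$-curves.

Apply Proposition~\ref{prop:pullback} to $V$ with $\nu=p-\beta$. We obtain $V'\to W'$, with smooth generic fiber, and divisors $\Xi,\Xi'$. The variety $V'$ is $\QQ$-factorial, being purely inseparable over $V$. We may assume that its singular locus, and the horizontal components of $\Xi$ and $\Delta_V$, are finite over $W'$. Let $S\subset V$ be the image of one of these horizontal components. By adjunction and Proposition~\ref{prop:pullback} for the normalization $S^\nu$,
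\begin{equation}\label{eq:KS}
\bigl(K_V+S+(\beta-1)C\bigr)|_{S^\nu}\quad\text{is $\QQ$-effective.}
\end{equation}

\medskip
\emph{Step 2: A ruled surface.}
Take a general complete intersection curve in the normalization of $(X_{\overline k})_{\rm red}$. It lies over $X^\circ$, and its image in $T$ is a curve through a general point. Let $\Sigma$ be a smooth projective $\overline k$-curve covering it, such that $\Sigma\to V$ lifts to $V'$. The lift is a section of $V'\times_{W'}\Sigma\to\Sigma$. Let $P'$ be the normalization of the component containing this section. Let $P\to P'$ be the minimal resolution, with section $\sigma$ and fiber class $F$.

Put $c=\deg C|_\Sigma>0$. After a further cover of $\Sigma$, we may assume that $g(\Sigma)\ge1$ and that all horizontal curves on $P$ lying over $\Xi$ or $\Delta_V$ are sections. After a Frobenius cover, we may also assume $(p-\beta)c>2g(\Sigma)-2$.

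The divisor $K_{V'/W'}|_P-K_{P/\Sigma}$ is effective and vertical. Indeed, its pushforward to $P'$ is the conductor, and $P\to P'$ is minimal. Therefore
\begin{equation}\label{eq:P}
K_{P/\Sigma}+\Theta+N+(p-\beta)cF\equiv0,\qquad\Theta=\Delta_V|_P+(p-1)\Xi|_P+\Theta',
\end{equation}
with $\Theta'$ effective and vertical. By (b), $N$ is nef on $P$. The components of $\Theta$ with negative coefficient lie over exceptional divisors, so they are disjoint from $\sigma$. Also $\sigma$ is not a component of $\Theta$. Hence
\[
\sigma^2=-K_{P/\Sigma}\cdot\sigma\ge(p-\beta)c>2g(\Sigma)-2 .
\]
Thus $\sigma$ is nef and $K_P\cdot\sigma<0$, so $P$ is birationally ruled. Since $g(\Sigma)\ge1$, the general fiber of $P\to\Sigma$ is $\PP^1$.

\medskip
\emph{Step 3: The negative section.}
Contract all fiber components disjoint from $\sigma$. This gives a $\PP^1$-bundle $\overline P\to\Sigma$, to which we push \eqref{eq:P} forward. By the Hodge index theorem, a curve of $\overline P$ disjoint from $\sigma$ has negative self-intersection, and $\overline P$ has at most one negative curve. If no component of $\Theta$ were negative on $\overline P$, then $\Theta$ would be effective and nef there, giving $0=K_{\overline P/\Sigma}^2\ge2(p-\beta)c$.

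So some component $S_0$ of $\Theta$ is a negative section of $\overline P$. It is the only horizontal curve that can lie over an exceptional divisor. Let $a$ be its coefficient. Intersecting \eqref{eq:P} on $\overline P$ with $S_0$ and with $F$ gives
\[
1<a\le2 .
\]
Let $S\subset V$ be the prime divisor under $S_0$, and put $A=A(S)\ge0$. The horizontal curves over $S$ correspond to conjugate points of the generic fiber, so they all have coefficient $a$. As $\Theta\cdot F\le2$, the only one is $S_0$.

Its multiplicity $e$ in $S|_P$ is a power of $p$, and $a=(1-A)e+\gamma$ with $\gamma\in(p-1)\mathbb Z_{\ge0}$. The case $e=1$, $\gamma=0$ would give $a\le1$. Hence $e+\gamma\ge p$, and
\begin{equation}\label{eq:Ae}
Ae=e+\gamma-a\ge p-2 .
\end{equation}

\medskip
\emph{Step 4: Adjunction along $S$.}
Let $\cN$ consist of the curves of $P$ that are contracted in $P'$ or lie over vertical exceptional divisors. It contains no full fiber, so it is negative definite. Put $Z=S_0^*$. Then $Z\ge S_0$, and $Z$ has nonnegative degree on every curve other than $S_0$.

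We have $(K_{P/\Sigma}+S_0)\cdot Z\ge0$. To see this, contract $(-1)$-curves in $\cN$ until none is left, which does not change the number. Then $K_{P/\Sigma}+S_0$ is nonnegative on $\cN$ and zero on the section $S_0$. Intersecting \eqref{eq:P} with $Z$ now gives $(a-1)Z^2+(p-\beta)c\le0$, and so
\begin{equation}\label{eq:Z}
Z^2\le-(p-\beta)c .
\end{equation}

Since $S$ is finite over $U$, the divisor $S|_P-eS_0$ is supported on $\cN$. Write $K_V+S=AS-\Delta'-N$, where $\Delta'=\Delta_V-(1-A)S$. The divisor $\Delta'|_P$ does not contain $S_0$ and is effective outside $\cN$. Hence $(K_V+S)\cdot Z\le AeZ^2$.

On the other hand, $K_V+S$ is nonnegative on $\cN$ by (a). Using \eqref{eq:KS} and the generality of $\Sigma$, we get
\[
(K_V+S)\cdot Z\ge(K_V+S)\cdot S_0\ge-(\beta-1)c .
\]
Together with \eqref{eq:Ae} and \eqref{eq:Z}, this gives $(p-2)(p-\beta)\le\beta-1$. That is impossible for $p\ge\beta+2$.
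\end{proof}

\section{Differential forms on surfaces}\label{sec:forms}
In this section $p\ge11$. Let $\eta$ be a nonzero rational $q$-form on a normal variety, and let $E$ be a prime divisor with uniformizer $u$. The \emph{logarithmic order} $b(E)$ is the largest integer $b$ such that $u^{-b}\eta$ lies in $\Omega^q(\log E)$ at the generic point of $E$. It is related to the usual order by
\[
\ord_E\eta\le b(E)\le\ord_E\eta+1 .
\]
Degrees on a regular projective curve $E$ are computed over $\ell=H^0(E,\cO_E)$. If $\deg K_E<0$, then $E$ is a smooth conic over $\ell$.

\subsection{An inequality on boundary curves}
\begin{lemma}\label{lem:curve}
Let $E$ be a regular projective curve, $\Sigma$ a reduced divisor, and $\cL$ a line bundle with a nonzero map $\cL\to\Omega_E^j(\log\Sigma)$.
\begin{enumerate}[\rm(1)]
\item $\deg\cL\le2\max\{0,\deg K_E\}+\deg\Sigma$.
\item If $E$ is a conic and $\deg\Sigma<p$, then $\deg\cL\le0$ or the induced map $\cL\to\Omega_\ell^{j-1}\otimes_\ell\omega_E(\Sigma)$ is nonzero.
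\item $\deg\cL\le4\max\{0,\deg(K_E+\Sigma)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (2), $\Sigma$ is \'etale over $\ell$. So $\Omega_E(\log\Sigma)$ is an extension of $\omega_E(\Sigma)$ by the trivial bundle $\Omega_\ell\otimes\cO_E$, and the assertion follows.

For (1) we may assume $\Sigma=0$, because $\Omega^j_E(\log\Sigma)\subset\Omega_E^j(\Sigma)$. By (2) we may assume $\deg K_E\ge0$. Apply \S\ref{subsec:tower} to $E$ over $\ell$, with $E_m$ smooth, and compute degrees on $E_m$. By \eqref{eq:four}, the pullback of $\Omega_E$ has a filtration whose quotients embed in the bundles $F^*\Omega_{E_{i+1}/E_i}$ for $i<m$, in a trivial bundle, and in $\omega_{E_m}$. The bundle $F^*\Omega_{E_{i+1}/E_i}$ is generically globally generated of degree $p\deg C_i$, so each of its exterior powers embeds in a sum of copies of its determinant. With $c=\deg C$ we obtain
\[
\deg\cL\le pc+\max\{0,\deg K_{E_m}\},\qquad\deg K_E=(p-1)c+\deg K_{E_m}.
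\]
This gives $\deg\cL\le2\deg K_E$ if $\deg K_{E_m}\ge0$. If $\deg K_{E_m}=-2$, then $c\ge1$, and the same inequality follows from $(p-2)c\ge4$.

Finally, (3) follows from (2) when that applies, and from (1) otherwise.
\end{proof}

The next statement is an inequality of Bogomolov--Sommese type. Its first step is a simple case of the logarithmic extension theorem; compare \cite{Gra21}.

\begin{proposition}\label{prop:boundary}
Let $(S,I)$ be a dlt surface with $I$ reduced, and let $D$ be a Cartier divisor. Assume that $\eta$ is a section of $\Omega^q(-D)$ on every resolution of $S$. Put
\[
\cL=D+\sum_{E\subset I}\bigl(b(E)-\ord_ED\bigr)E .
\]
Then every proper component $E$ of $I$ satisfies $\cL\cdot E\le4\max\{0,(K_S+I)\cdot E\}$.
\end{proposition}
\begin{proof}
We work near $E$, with the notation of \eqref{eq:diff}, and put $\delta=(K_S+I)\cdot E$. Let $\mu\colon\widetilde S\to S$ be the minimal resolution and $\widetilde I$ the reduced preimage of $I$. Define $\widetilde\cL$ on $(\widetilde S,\widetilde I)$ by the same formula as $\cL$. Then $\eta$ gives a map $\widetilde\cL\to\Omega^q_{\widetilde S}(\log\widetilde I)$ that is nonzero on every component of $\widetilde I$. By the residue sequence
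\[
0\to\Omega_E^q(\log\Sigma)\to\Omega^q_{\widetilde S}(\log\widetilde I)|_E\to\Omega_E^{q-1}(\log\Sigma)\to0,
\]
we get a nonzero map $\widetilde\cL|_E\to\Omega^j_E(\log\Sigma)$ with $j=q-1$ or $j=q$. The same holds on each exceptional curve, where Lemma~\ref{lem:curve}\,(3) shows that $\widetilde\cL$ has nonpositive degree. Hence $\widetilde\cL\ge\mu^*\cL$, and $\cL\cdot E\le\widetilde\cL\cdot E$.

By \eqref{eq:diff}, $\delta\ge\deg K_E+\frac12\deg\Sigma$. So Lemma~\ref{lem:curve}\,(1) gives the result if $\deg K_E\ge0$ or $\deg\Sigma\ge8$. In the remaining case, Lemma~\ref{lem:curve}\,(2) applies, and we may assume that its second alternative holds. Composing with a linear form on $\Omega_\ell^{j-1}$, we get a nonzero section $\theta$ of the $\QQ$-line bundle $\omega_E(\Sigma)\otimes\cO(-\cL)|_E$, of nonnegative order everywhere.

Call $x\in\Sigma$ \emph{tame} if $m_x$ is finite and prime to $p$. We claim that $\theta$ vanishes to order at least $1/m_x$ at such a point. Let $(S',E')$ be the index one cover of $E$ at $x$. It is tame and \'etale in codimension one, so it is plt \cite[\S2.3]{Kol13}. Thus $E'$ is a regular Cartier divisor, and $S'$ is regular. The map $E'\to E$ is totally ramified of degree $m_x$ over $x$. The form $\eta$ is a section of $\Omega^q_{S'}(\log E')(-\cL)$, as this can be checked in codimension one. The operations defining $\theta$ commute with pullback to $E'$. Hence $\theta$ pulls back to a regular section of $\omega_{E'}(-\cL)$, which vanishes over $x$ when regarded as a logarithmic form. This proves the claim.

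Let $w$ be the total degree of the points of $\Sigma$ that are not tame. We have shown that
\[
\cL\cdot E\le\chi:=-2+w+\sum_{x\ \rm tame}\Bigl(1-\frac1{m_x}\Bigr)\deg x ,
\]
and \eqref{eq:diff} gives $\delta\ge\chi-w/p$. We may assume $\chi>0$, and then $\chi\ge w/6$. For $w=1$ this holds because a sum of numbers $1-1/m$ that exceeds $1$ is at least $\frac12+\frac23$. For $w=2$ we have $\chi\ge\frac12$, and for $w\ge3$ we have $\chi\ge w-2$. Therefore $\delta\ge(1-6/p)\chi\ge\chi/4$.
\end{proof}

\subsection{Comparison with log discrepancies}
Given $\eta$ and an anti-nef subpair, call a divisor $E$ \emph{bad} if $b(E)>4A(E)$.

\begin{proposition}\label{prop:key}
Let $S$ be a normal projective surface over $\kappa$, and let $(V,\Delta_V)$ be an anti-nef subpair with $V$ birational to $S$. Let $s_1,\dots,s_q\in\kappa$ be such that $\eta=ds_1\wedge\dots\wedge ds_q$ is nonzero on $S$. Assume that every prime divisor on $S$ is bad or satisfies $A(E)\le1$. Then no prime divisor on $S$ is bad.
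\end{proposition}
\begin{proof}
We may assume that $V\to S$ is a morphism. Only finitely many curves of $V$ are bad, since $A(E)=1$ and $b(E)\le1$ for almost all $E$. Suppose that $\Gamma_0$ is a bad curve of $S$. Choose a maximal negative definite set $\cN$ of curves on $V$ among those that contain the exceptional curves and do not contain $\Gamma_0$. Let $\Gamma$ be the sum of the bad curves outside $\cN$. Every curve outside $\Gamma\cup\cN$ has $A(E)\le1$.

\medskip
\emph{Case 1: $(\Gamma_0^*)^2>0$.}
After blowing up and adding the new curves to $\cN$, the reduced divisor $I$ with support $\Gamma\cup\cN$ is snc. We run a minimal model program for $K+I$ that contracts only components of $I$, keeping the notation for the images. On each surface that occurs, put
\[
\cL=\sum_{E\subset I}b(E)E,\qquad G=\sum_{E\subset I}\Bigl(\frac{b(E)}4-A(E)\Bigr)E .
\]
By \eqref{eq:subpair}, $G\equiv\frac14\cL-(K+I)-\Delta'-N$, where $N$ is nef and $\Delta'\ge0$ has no component in $I$. Proposition~\ref{prop:boundary} with $D=0$ therefore gives, for $E\subset I$,
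\begin{equation}\label{eq:G}
(K+I)\cdot E\ge0\quad\Longrightarrow\quad G\cdot E\le0 .
\end{equation}

First contract curves of $\cN$ until $K+I$ is nonnegative on the remaining ones. Let $G_\Gamma$ be the part of $G$ supported on $\Gamma$, whose coefficients are positive. By \eqref{eq:G} we have $G\ge G_\Gamma^*\ge\epsilon\Gamma_0^*$ for some $\epsilon>0$. So $G$ is effective and big, and it stays so under further contractions.

Next contract components $E$ of $I$ with $(K+I)\cdot E<0$ and $E^2<0$ as long as possible. Suppose that a component with $(K+I)\cdot E<0$ remains. It is nef, and $\cL\cdot E\le0$ by Proposition~\ref{prop:boundary}. This is impossible, since $\cL\ge4G$ is big. Hence \eqref{eq:G} gives $G\cdot E\le0$ for every component of $G$. The positive part $G^+$ of its Zariski decomposition satisfies $0\le G^+\le G$. Thus $(G^+)^2=G^+\cdot G\le0$, contradicting bigness.

\medskip
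\emph{Case 2: $(\Gamma_0^*)^2\le0$.}
Let $H$ be ample on $V$, and let $t>0$ be the number for which $P=H^*-t\Gamma_0^*$ has square zero. Then $P$ lies in the closure of the positive cone, is orthogonal to $\cN$, and satisfies $P\cdot\Gamma_0>0$. Any other curve $E\notin\cN$ has $(E^*)^2\ge0$ by maximality, so $P\cdot E=P\cdot E^*\ge0$ by the Hodge index theorem. Thus $P$ is nef.

Let $Y$ be the normalization of $V$ in $K(V)(s_1^{1/p},\dots,s_q^{1/p})$. By \eqref{eq:four} we have $p\det\Omega_{Y/V}\sim\dv\eta$. Hence \eqref{eq:subpair} and \eqref{eq:height-one} give
\[
K_Y\equiv\sum_E\Bigl(A(E)-1-\Bigl(1-\frac1p\Bigr)\ord_E\eta\Bigr)E-N .
\]
For a bad curve, $A(E)-1<\frac14(b(E)-1)\le\frac14\ord_E\eta$, so its coefficient is negative. The coefficients outside $\Gamma\cup\cN$ are nonpositive. Therefore $K_Y\cdot P<0$.

By Lemma~\ref{lem:isotropic}, $P$ is proportional to a fiber of a morphism from a resolution of $Y$ to a curve. This morphism factors through $Y$. The Frobenius of $V$ also factors through $Y$, so $V$ has a fibration over a curve with fibers proportional to $P$. Let $R$ be its generic fiber, a regular curve. The curves of $\cN$ are vertical and $\Gamma_0$ is horizontal. By \eqref{eq:subpair},
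\[
\max\{0,\deg(K_R+\Gamma|_R)\}\le\sum_{E\subset\Gamma}A(E)\deg E|_R<\frac14\sum_{E\subset\Gamma}b(E)\deg E|_R .
\]
But $\eta$ embeds $\cO_R\bigl(\sum_{E\subset\Gamma}b(E)E\bigr)$ in $\Omega_R^q(\log\Gamma|_R)$. This contradicts Lemma~\ref{lem:curve}\,(3).
\end{proof}

\section{Geometric reducedness of threefolds}\label{sec:threefolds}
Let $p\ge11$. We return to the setting of \S\ref{sec:quotient}, with $n=3$ and $d=1$. Let $B$ be the regular projective curve whose function field is the algebraic closure of $\Lambda$ in $L$. Put
\[
q=q_0,\qquad s_i=c_{0i}^{\,p}\in k,\qquad\eta=ds_1\wedge\dots\wedge ds_q .
\]
The form $\eta$ is nonzero, and it is regular on every regular model of $L$.

\begin{lemma}\label{lem:pencil}
There is $s\in k$ with $ds=\sum a_i\,ds_i$ in $\Omega_\Lambda$, where all $a_i$ lie in $\Lambda^pk$ and one of them is transcendental over $k$.
\end{lemma}
\begin{proof}
For $s=c^p\in k$, raising \eqref{eq:coeff} to the $p$-th power and differentiating gives such a relation with $a_i=(\partial_{0i}c)^p$. Suppose that these elements are algebraic for every $s$. Then they lie in $k$, so the $\partial_{0i}$ preserve $k_1$. By Taylor's formula, the coefficients $u_\alpha(c)$ of any $c\in k_1$ lie in $k_1\cap L=k$. This gives $[k_1:k]=[Lk_1:L]$, a contradiction.
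\end{proof}

Fix a transcendental coefficient $a=a_i$, and let $D$ be its polar divisor on $B$. The form $a\eta$ is again a product of differentials of constants. Hence $\eta$ is a section of $\Omega^q(-D)$ on every regular model of $L$ with a morphism to $B$.

\subsection{Absence of base curves}
Fix an anti-nef subpair $(V,\Delta_V)$ with function field $L$. Call a projective model of $L$ \emph{admissible} if it is $\QQ$-factorial and all its prime divisors satisfy $A(E)\le1$.

\begin{proposition}\label{prop:morphism}
If $Z$ is admissible, then $Z\dashrightarrow B$ is a morphism, and no horizontal prime divisor of $Z$ is bad.
\end{proposition}
\begin{proof}
Let $\widehat Z$ be the normalization of the graph in $Z\times B$. Since $Z$ is $\QQ$-factorial, the exceptional locus of $\widehat Z\to Z$ has pure codimension one. Its fibers are finite over $B$, so every exceptional divisor dominates $B$ and maps onto a curve of $Z$. We show that these divisors are bad.

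Let $x$ be the generic point of such a curve. After localizing, $x$ is a closed point of a surface over a field $k(t)$, and we argue on surfaces over this germ. Let $\Gamma$ be the union of the curves of $\widehat Z$ over $x$. Take a log resolution of $(\widehat Z,\Gamma)$, and let $I$ be the reduced fiber over $x$. Contract $(K+I)$-negative curves that are exceptional over $\widehat Z$ until none is left. We obtain a dlt surface $(S,I)$ over $\widehat Z$ such that $(K_S+I)\cdot E\ge0$ for every component $E$ of $I$ outside $\Gamma$.

Put
\[
G=\sum_{E\subset I}\Bigl(\frac{b(E)-\ord_ED}4-A(E)\Bigr)E ,
\]
and let $\cL$ be as in Proposition~\ref{prop:boundary}. By \eqref{eq:subpair},
\[
G\equiv\tfrac14(\cL-D)-(K_S+I)-\Delta'-N,
\]
where $N$ is nef over $x$ and $\Delta'\ge0$ has no component in $I$. For $E\subset I$, Proposition~\ref{prop:boundary} gives
\begin{equation}\label{eq:local}
G\cdot E\le\max\{0,-(K_S+I)\cdot E\}-\tfrac14D\cdot E .
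\end{equation}
The divisor $D$ is nef, and it is positive on the components of $\Gamma$.

Suppose that $(K_S+I)\cdot E<0$. Then $E\subset\Gamma$ is a smooth conic over a field $\ell\supset k$, and $-(K_S+I)\cdot E\le2$. Since $E$ dominates $B$ and $a\in\Lambda^pk$, the nonconstant function $a|_E$ lies in $K(E)^p\ell$. It defines an inseparable map to $\PP^1_\ell$, so $D\cdot E\ge p>8$.

Thus \eqref{eq:local} shows that $G\cdot E\le0$ for all $E\subset I$, with strict inequality for $E\subset\Gamma$. By negative definiteness, $G$ is effective and has positive coefficients along $\Gamma$. There $\ord_ED=0$, so the components of $\Gamma$ are bad.

Proposition~\ref{prop:key} now applies to the generic fiber of $\widehat Z\to B$, and shows that $\widehat Z$ has no bad horizontal divisor. In particular it has no exceptional divisor, and $\widehat Z=Z$.
\end{proof}

\begin{proposition}\label{prop:klt}
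If all coefficients of $\Delta_V$ are less than $1$, then there is no admissible model.
\end{proposition}
\begin{proof}
Let $Z$ be admissible. It maps to $B$ by Proposition~\ref{prop:morphism}. Let $H$ be an ample Cartier divisor on $Z$, put $H_t=H-tD$, and let $\tau>0$ be the largest number for which $H_\tau$ is nef.

We claim that $H_\tau$ is big. Let $Y$ be the normalization of $(Z_{\overline k})_{\rm red}$. The function $a^{1/p}$ defines a morphism $Y\to\PP^1$, whose fiber $M$ over $\infty$ satisfies $D=pM$. The divisor $C_0$ of \S\ref{subsec:tower} for $Z$ satisfies $pC_0=\dv\eta\ge D$. Since $-K_Z$ is pseudo-effective by \eqref{eq:subpair}, formula \eqref{eq:tower} shows that $-K_Y-(p-1)M$ is pseudo-effective.

For rational $t<\tau$, apply Theorem~\ref{thm:bb} to a general complete intersection curve of class proportional to $H_t^2$. As $M^2\equiv0$, we obtain a rational curve $R$ with
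\[
(M+H_\tau)\cdot R\le6\,\frac{M\cdot H^2+H_\tau\cdot H_t^2}{(p-1)\,M\cdot H^2}.
\]
If $H_\tau^3=0$, the right side is less than $1$ for $t$ close to $\tau$. Then $M\cdot R=0$, and so $H_\tau\cdot R=H\cdot R\ge1$. This contradiction proves the claim.

Choose a rational $t>\tau$ such that $H_t$ is big. We may assume that $V$ maps to $Z$. On $V$ write $H_t\sim_\QQ H'+G$ with $H'$ ample and $G\ge0$. For small $\epsilon>0$, let $\Theta$ be a general effective $\QQ$-divisor in the ample class $-(K_V+\Delta_V)+\epsilon H'$. The subpair $(V,\Delta_V+\epsilon G+\Theta)$ has positive log discrepancies, and its log canonical class is $\epsilon H_t$. Its pushforward is therefore a klt pair $(Z,\Delta')$ with $K_Z+\Delta'\sim_\QQ\epsilon H_t$.

Let $Z'$ be a log minimal model of this pair (Theorem~\ref{thm:mmp}). It is admissible, so it maps to $B$ by Proposition~\ref{prop:morphism}. On a common resolution we have $H_t=H_t'+R'$, where $H_t'$ is a nef divisor pulled back from $Z'$ and $R'\ge0$ is exceptional over $Z'$. The divisor $R'=H-H_t'-tD$ is nef over $Z'$, so it vanishes by the negativity lemma. Thus $H_t$ is nef, contrary to $t>\tau$.
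\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}
The pair and a log resolution are defined over a finitely generated subfield of $k$. The hypotheses descend to this subfield, and the conclusion is geometric. So we may assume that $k$ is $F$-finite. After a separable extension we may also assume that it contains $\overline{\mathbb F}_p$.

Suppose that $X$ is geometrically non-reduced. Theorem~\ref{thm:all} rules out $\dim X\le2$, and for $\dim X=3$ it gives $d=1$. By Theorem~\ref{thm:mmp} we may assume that $(X,\Delta)$ is $\QQ$-factorial and dlt. Its crepant pullback to a log resolution is an anti-nef subpair for which $X$ is admissible. By Proposition~\ref{prop:morphism}, $X\to B$ is a morphism. It has connected fibers by the choice of $B$.

\medskip
\emph{Step 1: The divisor $\lfloor\Delta\rfloor$ is vertical.}
Let $S$ be a horizontal component. It has $A(S)=0$ and is not bad, so $b(S)=0$. Hence $ds_1,\dots,ds_q$ remain linearly independent in $\Omega_{K(S)}$. By adjunction, $S^\nu$ carries a log canonical pair with nef anti-log canonical divisor. The case of dimension two shows that $S^\nu$ is geometrically reduced over $\ell=H^0(S^\nu,\cO_{S^\nu})$. Thus $\Omega_\ell\otimes K(S)\to\Omega_{K(S)}$ is injective, and the relation $ds=\sum a_i\,ds_i$ forces $a|_S\in\ell$. This is impossible, since $S$ dominates $B$ and $a$ is transcendental over $k$.

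\medskip
\emph{Step 2: Reduction to Proposition~\ref{prop:klt}.}
Let $F$ be the sum of the fibers of $X\to B$ that contain a component of $\lfloor\Delta\rfloor$. For a small rational $\epsilon>0$, write
\[
\Delta-\epsilon F=\Delta'-G,
\]
where $\Delta'$ and $G$ are effective without common components. Then $(X,\Delta')$ is klt, and $G$ is vertical and contains no full fiber in its support. The crepant pullback of $(X,\Delta-\epsilon F)$ is an anti-nef subpair with coefficients less than $1$. Any $\QQ$-factorial projective birational contraction of $X$ that contracts all components of $G$ is admissible for it. By Proposition~\ref{prop:klt}, it is enough to find one.

Let $H$ be ample and $\delta>0$ rational. The divisor $G+\delta H$ is the sum of $K_X+\Delta'$ and an ample divisor, so it has a minimal model $X_\delta$ by Theorem~\ref{thm:mmp}. Hence there is a divisor $R_\delta\ge0$ on $X$, contracted on $X_\delta$, such that $G+\delta H-R_\delta$ is the pushforward of a nef divisor. Let $G_\delta=\max\{G-R_\delta,0\}$, taken coefficientwise. Then
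\[
0\le(G+\delta H-R_\delta)\cdot G_\delta\cdot H\le G_\delta^2\cdot H+\delta\,G_\delta\cdot H^2 .
\]
By Zariski's lemma, the form $G'\mapsto G'^2\cdot H$ is negative definite on the span of the components of $G$. So $G_\delta\to0$ as $\delta\to0$. For small $\delta$, every component of $G$ therefore occurs in $R_\delta$ and is contracted on $X_\delta$. This completes the proof of Theorem~\ref{thm:main}, and of its special case Theorem~\ref{thm:regular}.\qed

\section{Examples}\label{sec:examples}
\noindent\emph{Construction idea:}
The surface of \cite[\S6.1]{WZ26} is a quotient by the derivation $\partial_{c_1}+t\,\partial_{c_2}+w\,\partial_t$. We use a homogeneous form of this derivation, with longer chains of variables.

\medskip
Let $k=\mathbb F_p(s_1,s_2)$ and $c_i=s_i^{1/p}$. For $1\le a,b<p$ let $R=k_1[x_1,\dots,x_a,y_1,\dots,y_b]$, graded by $\deg x_i=\deg y_i=i$, and put
\[
\partial=x_1\partial_{c_1}+y_1\partial_{c_2}+\sum_{i<a}x_{i+1}\partial_{x_i}+\sum_{i<b}y_{i+1}\partial_{y_i}.
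\]
This derivation is homogeneous of degree one, and $\partial^p=0$. Set $Y=\Proj R$ and $X_{a,b}=\Proj(\ker\partial)$. Then $X_{a,b}$ is normal and projective of dimension $a+b-1$, and $Y\to X_{a,b}$ has degree $p$. The kernel of $\partial$ on $k_1$ is $k$, so $H^0(X_{a,b},\cO)=k$. Since $K(X_{a,b})k_1=K(Y)$ and $[k_1:k]=p^2$, the variety $X_{a,b}$ is geometrically non-reduced.

The sheaf $\Omega_{Y/X_{a,b}}$ is freely generated by $dc_1$ on $\{x_1\ne0\}$ and by $dc_2$ on $\{y_1\ne0\}$, with $x_1\,dc_2=y_1\,dc_1$. So it is $\cO_Y(1)$ on a big open set, and \eqref{eq:height-one} gives
\begin{equation}\label{eq:Kab}
K_{X_{a,b}}|_Y\sim\cO_Y\Bigl(p-1-\binom{a+1}2-\binom{b+1}2\Bigr).
\end{equation}

\subsection{A geometrically non-reduced $K$-trivial threefold in characteristic $7$}
\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take $p=7$ and $\overline X=X_{2,2}$, so that $Y=\PP(1,2,1,2)$. By \eqref{eq:Kab}, $K_{\overline X}\equiv0$. We show that $\overline X$ has a projective crepant resolution.

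Suppose that a derivation $\delta$ of a regular ring satisfies $\delta^p=0$ and $\delta(z)=1$. Then the ring is free over $\ker\delta$ with basis $1,z,\dots,z^{p-1}$, so $\ker\delta$ is regular. This applies to $\partial/x_1$ and $\partial/y_1$, which are $p$-closed and send $c_1$, respectively $c_2$, to $1$. Thus $\overline X$ is regular outside the curve $Z=\{x_1=y_1=0\}$.

This curve is covered by the charts $x_2\ne0$ and $y_2\ne0$, and by symmetry we treat the first. Since $\partial x_2=0$, the derivation acts on $R/(x_2-1)=k_1[x_1,y_1,y_2]$. There $\partial x_1=1$, so its kernel $R'$ is regular. The chart is the quotient of $U=\operatorname{Spec}R'$ by the involution that changes the signs of $x_1$ and $y_1$.

The odd elements of $R'$ lie in $(x_1,y_1)$ and include $x_1^7$ and $y_1^7$. Hence the fixed locus is the curve over $Z$. As $p\ne2$, it is regular, and the involution acts by $-1$ on its normal bundle, which has rank two. On the blow-up $\widetilde U$ of this curve, the involution is a reflection along the exceptional divisor $E$. So the quotient of $\widetilde U$ is regular. It is crepant over $\overline X$, because $K_{\widetilde U}=K_U+E$ and the quotient map has ramification divisor $E$.

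On each chart this quotient is the blow-up of $\overline X$ along the reduced curve $Z$. Therefore $X=\operatorname{Bl}_Z\overline X$ is a regular projective threefold with $K_X\equiv0$. It has the same function field as $\overline X$, so $H^0(X,\cO_X)=k$ and $X$ is geometrically non-reduced.
\end{proof}

\subsection{The bound in Theorem~\ref{thm:all}}
\begin{example}\label{ex:sharp}
Let $n<p\le\binom{n+1}2+2$ and $X=X_{n,1}$. Let $\Lambda\subset K(X)$ be a subfield that contains $k$ and is inseparable over it. Then $[\Lambda k_1:\Lambda]<p^2$, so $\Lambda k_1=\Lambda(c_2)$. This field is stable under $\delta=\partial/y_1$, and hence contains $\delta^ic_1=x_i/y_1^i$ for $1\le i\le n$. Thus $\Lambda k_1=K(Y)$, and comparing degrees gives $\Lambda=K(X)$. By \eqref{eq:Kab}, $K_X$ is not big. So the conclusion of Theorem~\ref{thm:all}\,(1) fails for $X$. For $n=1,2,3$ we may take $p=3,5,7$, the largest primes that the theorem excludes.
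\end{example}

\begin{thebibliography}{CJS20}

\bibitem[BT22]{BT22}
Fabio Bernasconi and Hiromu Tanaka.
\newblock On del Pezzo fibrations in positive characteristic.
\newblock {\em J. Inst. Math. Jussieu}, 21(1):197--239, 2022.

\bibitem[CJS20]{CJS20}
Vincent Cossart, Uwe Jannsen, and Shuji Saito.
\newblock {\em Desingularization: invariants and strategy}, volume 2270 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 2020.

\bibitem[CP08]{CP08}
Vincent Cossart and Olivier Piltant.
\newblock Resolution of singularities of threefolds in positive characteristic. I, II.
\newblock {\em J. Algebra}, 320:1051--1082, 2008, and 321:1836--1976, 2009.

\bibitem[CP19]{CP19}
Vincent Cossart and Olivier Piltant.
\newblock Resolution of singularities of arithmetical threefolds.
\newblock {\em J. Algebra}, 529:268--535, 2019.

\bibitem[DM79]{DM79}
James~K. Deveney and John~N. Mordeson.
\newblock The order of inseparability of fields.
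\newblock {\em Canad. J. Math.}, 31(3):655--662, 1979.

\bibitem[DW22]{DW22}
Omprokash Das and Joe Waldron.
\newblock On the log minimal model program for threefolds over imperfect fields of characteristic $p>5$.
\newblock {\em J. Lond. Math. Soc. (2)}, 106(4):3895--3937, 2022.

\bibitem[Eke87]{Eke87}
Torsten Ekedahl.
\newblock Foliations and inseparable morphisms.
\newblock In {\em Algebraic geometry, Bowdoin, 1985}, volume~46 of {\em Proc. Sympos. Pure Math.}, pages 139--149. Amer. Math. Soc., 1987.

\bibitem[Gra21]{Gra21}
Patrick Graf.
\newblock Differential forms on log canonical spaces in positive characteristic.
\newblock {\em J. Lond. Math. Soc. (2)}, 104(5):2208--2239, 2021.

\bibitem[JW21]{JW21}
Lena Ji and Joe Waldron.
\newblock Structure of geometrically non-reduced varieties.
\newblock {\em Trans. Amer. Math. Soc.}, 374(12):8333--8363, 2021.

\bibitem[KN82]{KN82}
Tetsuzo Kimura and Hiroshi Niitsuma.
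\newblock On Kunz's conjecture.
\newblock {\em J. Math. Soc. Japan}, 34(2):371--378, 1982.

\bibitem[Kol96]{Kol96}
J\'anos Koll\'ar.
\newblock {\em Rational curves on algebraic varieties}.
\newblock Springer, 1996.

\bibitem[Kol13]{Kol13}
J\'anos Koll\'ar.
\newblock {\em Singularities of the minimal model program}, volume 200 of {\em Cambridge Tracts in Mathematics}.
\newblock Cambridge University Press, 2013.

\bibitem[Lip69]{Lip69}
Joseph Lipman.
\newblock Rational singularities, with applications to algebraic surfaces and unique factorization.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 36:195--279, 1969.

\bibitem[Lip78]{Lip78}
Joseph Lipman.
\newblock Desingularization of two-dimensional schemes.
\newblock {\em Ann. of Math. (2)}, 107:151--207, 1978.

\bibitem[PW22]{PW22}
Zsolt Patakfalvi and Joe Waldron.
\newblock Singularities of general fibers and the LMMP.
\newblock {\em Amer. J. Math.}, 144(2):505--540, 2022.

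\bibitem[Tan18]{Tan18}
Hiromu Tanaka.
\newblock Minimal model program for excellent surfaces.
\newblock {\em Ann. Inst. Fourier}, 68(1):345--376, 2018.

\bibitem[Tat52]{Tat52}
John Tate.
\newblock Genus change in inseparable extensions of function fields.
\newblock {\em Proc. Amer. Math. Soc.}, 3:400--406, 1952.

\bibitem[WZ26]{WZ26}
Chongning Wang and Lei Zhang.
\newblock Geometric singularities of regular surfaces with nef anti-canonical divisors over imperfect fields, 2026.
\newblock \href{https://arxiv.org/abs/2604.05293}{arXiv:2604.05293}.

\end{thebibliography}
\end{document}
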